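\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\md}{mod}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Infinite projective dimension over cluster-tilted algebras:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a maximal 1-orthogonal object of a triangulated category $\C$, and let $M$ be an indecomposable object outside $\add T[1]$. Beaudet, Br\"ustle and Todorov proved that the module $\Hom_\C(T,M)$ has infinite projective dimension if and only if some non-zero endomorphism of $T[1]$ factors through $M$. We give a short proof from the definitions. It uses neither the Gorenstein property of $\End_\C(T)$, nor the description of its module category as a quotient of $\C$, nor minimal approximations. All three are replaced by one splitting lemma, which is proved with two triangles.
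\end{abstract}

\section{Introduction}

A cluster-tilted algebra \cite{BMR} is the endomorphism algebra of a cluster-tilting object in a cluster category \cite{BMRRT,CCS}. Keller and Reiten \cite{KR} discovered that such an algebra is Gorenstein of dimension at most one, and deduced that a module of finite projective dimension has projective dimension at most one. Koenig and Zhu \cite{KZ} extended the Gorenstein property to $\Lambda=\End_\C(T)$, for a maximal 1-orthogonal object $T$ of any triangulated category $\C$.

To decide which modules have infinite projective dimension, Beaudet, Br\"ustle and Todorov attached to an object $M$ of $\C$ its {\it factorization ideal} $I_M$. This is the ideal of $\End_\C(T[1])$ generated by the compositions $T[1]\to M\to T[1]$. The purpose of this note is to give a simpler proof of their main theorem:

\begin{thm}[{\cite[Theorem 1.1]{BBT}}]\label{main}
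Suppose that $T$ is a maximal 1-orthogonal object of a triangulated category $\C$, and that $M\in\C$ is indecomposable and not in $\add T[1]$. Then, over $\Lambda=\End_\C(T)$,
\[
\pd \Hom_\C(T,M)=\infty \quad\Longleftrightarrow\quad I_M\neq 0 .
\]
\end{thm}

The earlier proofs known to us have two stages. This is true of \cite{BBT}, of Lasnier's extension to subcategories \cite{L}, and of the extension to $(n+2)$-angulated categories by Zhou and Zhou \cite{ZZ}. In the triangulated case, the first stage shows that $I_M=0$ is equivalent to $\pd\Hom_\C(T,M)\le 1$. In \cite{BBT,L} this uses the equivalence between a quotient of $\C$ and the module category. The shortest version we know, due to Fu, Geng and Liu \cite[Theorem 2.9]{FGL}, uses minimal approximations in a Hom-finite Krull--Schmidt category. The second stage excludes the finite dimensions $2,3,\dots$ by quoting the Gorenstein theorem. Koenig and Zhu prove that theorem by making the quotient of $\C$ an abelian category, finding and resolving its projective and its injective objects, and identifying it with the module category \cite[3.3, 4.2--4.4]{KZ}.

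We replace both stages by one observation, Lemma \ref{split}: in a projective presentation, a second syzygy of finite projective dimension is a direct summand of the projective module containing it. For $\Hom_\C(T,M)$, the projection onto this summand gives an idempotent endomorphism of $M$, which must vanish. The whole argument needs only the long exact sequences of a triangle, Yoneda's lemma and dimension shifting. It involves no injective modules, quotient categories, Serre duality or octahedral axiom, and $\C$ need not be Hom-finite or Krull--Schmidt.

Several ingredients are known, although we prove all of them. Lemma \ref{triangle} is standard, see \cite[2.1]{KR} and \cite[Lemma 3.2]{KZ}. The link between $I_M$ and the second syzygy comes from \cite{BBT}, and we present it as in \cite{FGL}; the underlying exact sequence is also exploited in \cite[Section 3]{GS}. The proof of Lemma \ref{split} adapts two familiar arguments: the one showing that $\Hom_\C(T,-)$ is full, and the splitting of a finite resolution from its far end, which shows that a Gorenstein projective module of finite projective dimension is projective. The statement of that lemma is equivalent to the known Corollary \ref{dichotomy}. What we contribute is its direct proof, and the deduction of the entire theorem from it.

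The last section is not needed for the proof. It shows by two examples that the theorem fails under weaker readings of its hypotheses.

\section{Preliminaries}

Throughout, $\C$ is a triangulated category and $\Ext^1_\C(X,Y)=\Hom_\C(X,Y[1])$.

\begin{defn}[{\cite[Definition 3.1]{KZ}}]\label{def}
An object $T$ of $\C$ is {\it maximal 1-orthogonal} if $\add T$ is functorially finite and
\[
\add T=\{X \mid \Ext^1_\C(T,X)=0\}=\{X \mid \Ext^1_\C(X,T)=0\}.
\]
\end{defn}

A non-zero object is {\it indecomposable} if $0$ and $1$ are its only idempotent endomorphisms. When idempotents split, as they do in a cluster category, this is the usual condition on direct sums; see also Remark \ref{summands}.

Fix a maximal 1-orthogonal object $T$. Put $\Lambda=\End_\C(T)$, and let $H=\Hom_\C(T,-)$, a functor from $\C$ to right $\Lambda$-modules. By Yoneda's lemma, $H$ is fully faithful on $\add T$ and takes its objects to projective modules: this is clear for $T$, and it passes to finite sums and summands. We count the zero module as having projective dimension $0$.

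\begin{lem}\label{triangle}
Every object $X$ of $\C$ lies in a triangle
\[
X[-1]\xrightarrow{\ h\ }T^1\xrightarrow{\ g\ }T^0\xrightarrow{\ f\ }X
\qquad\text{with } T^0,T^1\in\add T .
\]
In any such triangle, $Hf$ is surjective, and every morphism from $X[-1]$ to an object $U$ of $\add T$ factors through $h$.
\end{lem}

\begin{proof}
Complete a right $\add T$-approximation $f:T^0\to X$ to a triangle. Since $Hf$ is surjective and $H(T^0[1])=0$, the long exact sequence gives $H(T^1[1])=0$, so $T^1\in\add T$. The last two assertions follow from $\Hom_\C(T,T^1[1])=0$ and $\Hom_\C(T^0[-1],U)=0$, respectively.
\end{proof}

\begin{lem}\label{split}
Let $g:T^1\to T^0$ be a morphism in $\add T$. If $K=\Ker Hg$ has finite projective dimension, then $K$ is a direct summand of $HT^1$.
\end{lem}

\begin{proof}
We use induction on $n=\pd K$, for all $g$ at once. Complete $g$ to a triangle with first term $N$, and apply Lemma \ref{triangle} to $N$. This gives triangles
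\[
N\xrightarrow{\ h\ }T^1\xrightarrow{\ g\ }T^0\longrightarrow N[1],
\qquad
U^1\xrightarrow{\ b\ }U^0\xrightarrow{\ a\ }N\longrightarrow U^1[1]
\]
with $U^0,U^1\in\add T$. Put $c=ha:U^0\to T^1$. As $Ha$ is surjective, $\im Hc=\im Hh=K$. The exact sequence
\[
0\longrightarrow \Ker Hc\longrightarrow HU^0\longrightarrow K\longrightarrow 0
\]
splits. For $n=0$ this holds because $K$ is projective. For $n>0$ we have $\pd\Ker Hc=n-1$, and the induction hypothesis applies to $c$.

Hence there is an idempotent $p\in\End_\C(U^0)$ with $\Ker Hp=\Ker Hc$. Then $cp=c$, and $cb=0$ implies $pb=0$. By the second triangle, $p=ra$ for some $r:N\to U^0$. By Lemma \ref{triangle} for the first triangle, $r=sh$ for some $s:T^1\to U^0$. Thus $p=sc$, and
\[
c=csc .
\]
So $H(cs)$ maps $HT^1$ into $K=\im Hc$ and is the identity on $K$.
\end{proof}

\section{Proof of the main theorem}

Let $M$ be as in Theorem \ref{main}, and put $N=M[-1]$. Then $N$ is indecomposable and not in $\add T$, and $I_M=0$ means that every composition $T\to N\to T$ vanishes. Lemma \ref{triangle} provides a triangle
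\[
N\xrightarrow{\ h\ }T^1\xrightarrow{\ g\ }T^0\longrightarrow M
\]
with $T^0,T^1\in\add T$, and an exact sequence
\begin{equation}\label{res}
0\longrightarrow K\longrightarrow HT^1\longrightarrow HT^0\longrightarrow HM\longrightarrow 0,
\qquad K=\Ker Hg=\im Hh .
\end{equation}

\subsection{If $I_M$ vanishes, then $\Hom_\C(T,M)$ has finite projective dimension.}

\begin{proof}
View $T^1$ as a summand of a finite sum of copies of $T$. For any $\alpha:T\to N$, the components of $h\alpha$ are compositions $T\to N\to T$, so $h\alpha=0$. Therefore $K=0$, and $\pd HM\le 1$ by (\ref{res}).
\end{proof}

\subsection{If $\Hom_\C(T,M)$ has finite projective dimension, then $I_M$ vanishes.}

\begin{proof}
By (\ref{res}), $\pd K$ is finite. So by Lemma \ref{split}, $K=\im He$ for an idempotent $e\in\End_\C(T^1)$. Since $ge=0$, we can write $e=hv$ with $v:T^1\to N$. The endomorphism $veh$ of $N$ is idempotent. It is not the identity, since $N$ would then be a summand of $T^1$. Hence $veh=0$, and
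\[
e=e^3=h(veh)v=0 .
\]
Thus $K=0$, that is, $h\alpha=0$ for all $\alpha:T\to N$. Every $\beta:N\to T$ factors through $h$ by Lemma \ref{triangle}, so $\beta\alpha=0$. This shows that $I_M=0$, and completes the proof of Theorem \ref{main}.
\end{proof}

\begin{rem}\label{summands}
Suppose that idempotents split in $\add T$. This is equivalent to the description of the projective modules used in \cite[Section 2]{BBT}. Then it is enough to assume that $M$ has no non-zero direct summand in $\add T[1]$. Indeed, write $e=\iota\pi$ with $\pi\iota=1_U$ and $U\in\add T$. We get $(\pi h)(v\iota)=1_U$, so $U[1]$ is a summand of $M$, and again $e=0$. This covers objects that are indecomposable in the sense of direct sums. With $HX=\Hom_\C(-,X)|_{\mathcal T}$, the same proof gives Lasnier's version \cite{L} for a cluster-tilting subcategory $\mathcal T$.
\end{rem}

\begin{rem}
The construction of $c$ from $g$ in Lemma \ref{split} works for every $g$. Iterating it resolves the cokernel of $Hg$ by finitely generated projective modules. So it makes no difference whether projective dimensions are computed among finitely presented modules or among all modules.
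\end{rem}

The consequence of the Gorenstein theorem that the earlier proofs take as input now comes out as a by-product.

\begin{cor}[\cite{KR,KZ}]\label{dichotomy}
A finitely presented $\Lambda$-module of finite projective dimension has projective dimension at most one.
\end{cor}

\begin{proof}
The module is the cokernel of $Hg$ for some $g:T^1\to T^0$ in $\add T$. By Lemma \ref{split}, $\im Hg\cong HT^1/\Ker Hg$ is projective.
\end{proof}

\section{Orthogonality and idempotents}

We check here that the conventions of Section 2 are forced by the theorem itself. Let $k$ be a field.

\subsection{Orthogonality}

The notion of a maximal 1-orthogonal object in \cite{BBT} is taken from \cite{KZ}, but the two vanishing conditions are written there in a single formula. Each of them has to characterize $\add T$, as in Definition \ref{def}. The theorem is false if only their conjunction does.

\medskip
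\noindent{\bf Example:} Let $A$ be the path algebra of $3\to2\to1$ over $k$, with simple modules $S_i$ and indecomposable projective modules $P_1\subset P_2\subset P_3$. The orbit category $\C=D^b(\md A)/[3]$ is triangulated \cite{K}. Its indecomposable objects are the $X[i]$, with $X$ an indecomposable module and $i=0,1,2$. For modules $X,Y$, the group $\Hom_\C(X,Y[i])$ is $\Hom_A(X,Y)$, $\Ext^1_A(X,Y)$ or $0$, according as $i\equiv0,1$ or $2$ modulo $3$.

Take the tilting module $R=P_1\oplus P_3\oplus S_3$, and put $T=R\oplus S_2[1]$. Among the six indecomposable modules $X$, each of the conditions $\Hom_A(X,R)=0$ and $\Hom_A(R,X)=0$ holds exactly for $X=S_2$. It follows that $\Ext^1_\C(T,T)=0$. Suppose that $X[i]$ has no extensions with $T$ in either direction. If $i=0$, then $X\in\add R$ since $R$ is tilting. If $i=1$ or $2$, then $X=S_2$, and $i=2$ is excluded by $\Ext^1_\C(S_2[2],S_2[1])\ne0$. So the conjunction characterizes $\add T$, which is functorially finite because $\C$ is Hom-finite.

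The objects $P_1,P_3,S_3,S_2[1]$ have endomorphism ring $k$, and none has a non-zero morphism to an earlier one in this list. Hence $\End_\C(T)$ has finite global dimension. Yet $M=P_2[1]$ is not in $\add T[1]$, and the inclusions $P_1\subset P_2\subset P_3$ show that $I_M\neq0$.

\subsection{Idempotents}

If idempotents do not split in $\add T$, it is not enough that $M$ admit no direct sum decomposition.

\medskip
\noindent{\bf Example:} The cluster category of type $A_1$ is the category of finite-dimensional $\mathbb Z/2$-graded vector spaces, with the shift exchanging the two degrees. The spaces of even total dimension form a triangulated subcategory $\C$. In it, $T=k^2$, placed in degree $0$, is maximal 1-orthogonal. The object $M=k\oplus k[1]$ has no non-trivial decomposition in $\C$, is not in $\add T[1]$, and has $I_M\ne0$. But $\End_\C(T)$ is a matrix ring over $k$, so all its modules are projective.

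\end{document}
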